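\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper, left=3cm, right=3cm, height=22cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{warning}[thm]{Warning}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\ra}{\rightarrow}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Olivier's theorem and Hensel's lemma over $\nn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local structure of \'etale and weakly \'etale maps of commutative semirings at every point with values in a field or in the Boolean semifield. We show that weakly \'etale maps induce isomorphisms of strict henselizations, which extends Olivier's theorem from rings to semirings, and that every \'etale neighborhood is refined by a tower of explicit ones. At a Boolean point, Hensel's lemma amounts to the existence of roots of units together with the Perron--Frobenius theorem. No cancellativity or finiteness is assumed. As an application, every semifield which is not a field has a separable closure, unique up to a unique isomorphism.
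\end{abstract}

\maketitle

\section*{Introduction}

To\"en and Vaqui\'e \cite{tv} showed that flatness, descent and schemes make sense over the semiring $\nn$. In the theory developed by Borger \cite{borger} and Borger--Jun \cite{bj}, positivity plays the role of integrality at the infinite place, with $\rr_+$ as the ring of integers and the Boolean semifield $\bb$ as the residue field. Since the simple semirings are the fields and $\bb$, a scheme over $\nn$ has two kinds of geometric points.

The definition of a weakly \'etale map, as a flat map with flat diagonal, carries over to this setting. So does that of an \'etale map, by adding finite presentation. For rings these notions are governed by the local structure of \'etale maps and by Olivier's theorem \cite{olivier}, which says that a strictly henselian ring has no nontrivial local weakly \'etale extension. The latter is the basis of the pro-\'etale topology \cite{bs}. For semirings, Culling \cite{culling} constructed the fundamental group from finite \'etale covers, and the flat topology has been studied in \cite{bj} and \cite{zelich}. To our knowledge, however, there has been no description of the \'etale neighborhoods of a point of a general semiring, and no version of Olivier's theorem. Finite covers give only a small part of the picture: if $F\subset\rr$ is a number field other than $\qq$, then $F_+$ turns out to be \'etale over $\qq_+$, but it is not a finitely generated module. Nor can one reduce to rings by adding negatives, since this operation kills every idempotent semiring.

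In this paper we solve both problems, for all semirings and all geometric points. Olivier's theorem holds (Theorem \ref{thm:main} and Corollary \ref{cor:olivier}). Every \'etale neighborhood is refined by a tower of localizations, extractions of roots, and extensions of a third kind which we call Nash extensions (Theorem \ref{thm:sh}). At a Boolean point, a local semiring is strictly henselian exactly when its units are divisible and it satisfies the Perron--Frobenius theorem (Corollary \ref{cor:perron}). The proof splits a semiring into a tropical part, treated with lattice-ordered groups, and a bounded part, treated with rings of functions on a compact space. The second step needs a result on rings (Theorem \ref{thm:real}), which is an archimedean analog of the henselian lifting property of de Jong and Olander \cite{djo}.

One limitation should be kept in mind. A prime ideal of a semiring need not be the kernel of a geometric point, as $\nn\setminus\{1\}\subset\nn$ shows. We prove nothing at such primes, and so we do not claim a global comparison of the weakly \'etale and pro-\'etale topologies.

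\section*{Notation}

Rings and semirings are commutative, with $0$ and $1$. We write $\bb=\{0,1\}$, with $1+1=1$, and call a semiring \emph{idempotent} if it is a $\bb$-algebra. The kernel of a map is the preimage of $0$.

In a semiring or a module, $a\leq b$ means that $b=a+c$ for some $c$. We write $a\preceq b$ if $a\leq nb$ for some integer $n\geq1$, and $a\asymp b$ if $a\preceq b\preceq a$. The quotient of a semiring $A$ by $\asymp$ is $A\otimes_\nn\bb$, and we denote it by $A^\flat$.

For a compact Hausdorff space $X$, possibly empty, $C(X)$ is the ring of continuous real functions with the supremum norm. A function is \emph{positive} if all its values are $>0$. An \emph{$\ell$-group} is an abelian lattice-ordered group, written multiplicatively. Maps of $\ell$-groups preserve the lattice operations. For their basic properties we refer to \cite{bkw}.

\section{Weakly \'etale maps of semirings}

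A module $M$ over a semiring $A$ is \emph{flat} if $M\otimes_A-$ preserves finite limits. It then preserves injections. By a theorem of Katsov (\cite{katsov}, see also \cite{bj}, Section 3), flatness is equivalent to being a filtered colimit of finite free modules. It is also equivalent to the \emph{equational criterion}: whenever $\sum_i r_im_i=\sum_i r'_im_i$ with $r_i,r_i'\in A$ and $m_i\in M$, there are $a_{ij}\in A$ and $z_j\in M$ such that
\[
m_i=\sum_j a_{ij}z_j\quad\text{for all }i,\qquad \sum_i r_ia_{ij}=\sum_i r'_ia_{ij}\quad\text{for all }j.
\]

\begin{df}
A map $A\ra B$ is \emph{weakly \'etale} if it is flat and the multiplication $\mu\colon B\otimes_AB\ra B$ is flat. It is \emph{\'etale} if it is also of finite presentation. A \emph{separating element} for $b\in B$ is an element $e\in B\otimes_AB$ such that
\[
\mu(e)=1,\qquad e\,(b\otimes1)=e\,(1\otimes b).
\]
\end{df}

The elements $b$ for which a given $e$ is separating form a subalgebra, which contains the inverse of any unit of $B$ that it contains. A product of separating elements for $b$ and for $b'$ is separating for both.

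\begin{lem}\label{lem:sep}
The map $\mu$ is flat if and only if every $b\in B$ has a separating element. Localizations are weakly \'etale, and weakly \'etale maps are stable under base change, composition and filtered colimits. Any map between weakly \'etale $A$-algebras is weakly \'etale.
\end{lem}

\begin{proof}
Suppose that $\mu$ is flat. The equational criterion, applied to $(b\otimes1)\cdot1=(1\otimes b)\cdot1$, gives $1=\sum\mu(a_j)z_j$ with $a_j(b\otimes1)=a_j(1\otimes b)$. Then $\sum a_j(z_j\otimes1)$ is separating. Conversely, if separating elements exist, then $b\otimes1=1\otimes b$ in the localization of $B\otimes_AB$ at $\mu^{-1}(1)$. This localization is therefore $B$.

The claims on localizations, base change and colimits follow. For a composite $A\ra B\ra C$, note that $C\otimes_AC\ra C\otimes_BC$ is a base change of $\mu$. Finally, a map $B\ra C$ of weakly \'etale $A$-algebras factors as $B\ra B\otimes_AC\ra C$. These two maps are base changes of $A\ra C$ and of $\mu$, so $B\ra C$ is flat. Separating elements over $A$ give separating elements over $B$.
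\end{proof}

\begin{df}
A \emph{geometric point} of $A$ is a map $x\colon A\ra\Omega$, where $\Omega$ is $\bb$ or a separably closed field. We call $(A,x)$ a \emph{pointed semiring}. Maps of pointed semirings are maps over the same $\Omega$. We say that $(A,x)$ is \emph{local} if every $a$ with $x(a)\neq0$ is a unit.

A \emph{(weakly) \'etale neighborhood} is a (weakly) \'etale map $(A,x)\ra(B,y)$. It \emph{splits} if it has a left inverse as a map of pointed semirings. We say that $(A,x)$ is \emph{strictly henselian} if all its \'etale neighborhoods split.
\end{df}

For rings, this is the usual notion. In a local pointed semiring, a sum can be a unit only if one of its terms is, and one of the integers $2$ and $3$ is a unit. Maps between local pointed semirings reflect units. If $(B,y)$ is local and $e=\sum b_i\otimes b_i'$ is a separating element, then $\sum b_ib_i'=1$. We always number the terms so that \emph{$b_1$ and $b_1'$ are units}.

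The next statement is classical for rings (\cite{lazard}, IV.1.2). For monoids it is due to Vezzani \cite{vezzani}, whose proof of injectivity we follow. For semirings, compare \cite{zelich}, Proposition 1.3.4.

\begin{prop}\label{prop:localflat}
Let $f\colon(A,x)\ra(B,y)$ be a flat map of local pointed semirings.
\begin{enumerate}
\item The map $f$ is injective, and it reflects the relations $\leq$ and $\preceq$.
\item If $b\otimes1=1\otimes b$ in $B\otimes_AB$ for all $b\in B$, then $f$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $f(a)+z=f(a')$. The equational criterion gives $1=\sum c_jw_j$ and $z=\sum d_jw_j$, with $ac_j+d_j=a'c_j$. Some $c_j$ is a unit, so $a\leq a'$. The same argument without $z$ proves injectivity.

For the second claim, fix $b$ and let $I$ be the equalizer of the two maps $A^2\ra B$ sending $(a,a')$ to $ab$ and to $f(a')$. By flatness, $I\otimes_AB$ is the set of $(z,z')\in B^2$ with $b\otimes z=1\otimes z'$. It contains $(1,b)$. Hence $1=\sum a_jw_j$ with $a_j\in A$ and $a_jb\in f(A)$. Some $a_j$ is a unit, so $b\in f(A)$.
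\end{proof}

\begin{lem}\label{lem:ineq}
Let $A\ra B$ be weakly \'etale, and let $(B,y)$ be local with $\Omega=\bb$. For every $z\in B$ there is a unit $u\in B$ such that $z\otimes1\leq u\otimes uz$ in $B\otimes_AB$.
\end{lem}

\begin{proof}
Let $e=\sum b_i\otimes b_i'$ be separating for $z$. The element $w=b_1^{-1}+(b_1')^{-1}+\sum(b_i+b_i')$ is a unit, because $y(w)=1$. We have $w^{-1}\otimes w^{-1}\leq e\leq w\otimes w$. Hence $w^{-1}z\otimes w^{-1}\leq w\otimes wz$, and we take $u=w^2$.
\end{proof}

\section{Standard \'etale algebras}

We construct two families of \'etale maps. The first one contains the Kummer extensions.

\begin{prop}\label{prop:root}
Let $a,c\in A$ and $n\geq2$, and put $\delta=na+(n-1)ct$. Then the algebra
\[
\bigl(A[t]/(t^n=a+ct)\bigr)[1/\delta]
\]
is \'etale over $A$. We call it a \emph{root extension}.
\end{prop}

\begin{proof}
It is of finite presentation. It is flat, being a localization of an algebra with basis $1,\dots,t^{n-1}$. Write $t$ and $s$ for $t\otimes1$ and $1\otimes t$, and put $e=a+\sum_{i=1}^{n-1}t^is^{n-i}$. The expression
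\[
et=at+as+cts+\sum_{i=2}^{n-1}t^is^{n+1-i}
\]
is symmetric in $t$ and $s$, and so is $e$. Hence $et=es$. Since $\mu(e)=\delta$, the element $e(\delta^{-1}\otimes1)$ is separating for the whole algebra.
\end{proof}

The second family comes from rings of real functions.

\begin{df}
Let $A$ be a semiring in which some integer $N\geq2$ is invertible. We put
\[
O_A=\{a\in A: a\preceq1\},\qquad P_A=\{a\in A:a\asymp1\},\qquad R_A=O_A\otimes_\nn\zz.
\]
The elements of the subsemiring $O_A$ are called \emph{bounded}. We let $X_A$ be the space of ring maps $R_A\ra\rr$ which are nonnegative on $O_A$, with the topology of pointwise convergence.
\end{df}

The space $X_A$ is closed in a product of compact intervals, so it is compact and Hausdorff. Note that $1/N\in O_A$, and that a relation $a\leq b$ between bounded elements holds in $A$ if and only if it holds in $O_A$.

We use the representation theorem of Krivine and Kadison--Dubois (\cite{krivine}, \cite{becker}). It says the following. Let $T$ be a subsemiring of a ring $R$ with $R=T+\zz$, and let $r\in R$ satisfy $\varphi(r)>0$ for all ring maps $\varphi\colon R\ra\rr$ which are nonnegative on $T$. Then $nr\in1+T$ for some integer $n\geq1$.

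\begin{lem}\label{lem:pos}
The image of $R_A$ in $C(X_A)$ is dense. The map $P_A\ra R_A$ is a bijection onto the set of elements which are positive on $X_A$.
\end{lem}

\begin{proof}
The closure of the image is a ring which separates points and contains the closure $\rr$ of $\zz[1/N]$. The Stone--Weierstrass theorem gives the first claim.

Let $a,b\in P_A$ have the same image, so that $a+c=b+c$ for some $c\in O_A$. By induction, $ka+c=kb+c$ for all $k\geq1$. Hence $a+c/N^j=b+c/N^j$ for all $j$. For large $j$ we have $c/N^j\leq a$ and $c/N^j\leq b$, so $a+a=a+b=b+b$. It follows that $Na=Nb$, and $a=b$.

Elements of $P_A$ are clearly positive. Conversely, let $r$ be positive and let $T$ be the image of $O_A$ in $R_A$. There are integers $m,n\geq1$ and $t\in T$ with $m+r\in T$ and $nr=1+t$. Choose $d\in\nn[1/N]$ such that $0\leq m(1-nd)<d$. Then
\[
r=\bigl(d-m(1-nd)\bigr)+dt+(1-nd)(m+r).
\]
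The first term comes from $P_A$ and the others come from $O_A$. So $r$ comes from $P_A$.
\end{proof}

\begin{df}
A \emph{Nash datum} consists of a $\zz[1/N]$-algebra $R$ with $N\geq2$, a compact Hausdorff space $X$, a ring map $R\ra C(X)$ with dense image, an \'etale $R$-algebra $R'$, and a map of $R$-algebras $s\colon R'\ra C(X)$. We denote by $R^+$ and $R'^+$ the semirings obtained by adjoining a new zero element to the sets of elements of $R$ and $R'$ which are positive on $X$. A \emph{Nash extension} is a base change of a map of the form $R^+\ra R'^+$.
\end{df}

All elements of $R^+$ and $R'^+$ other than the new zero are $\asymp1$, and tensoring with $\zz$ gives back $R$ and $R'$. We need two more facts on a Nash datum.
\begin{itemize}
\item[(N1)] Every ring map $\varphi\colon R'\ra\rr$ which is nonnegative on positive elements is of the form $r\mapsto s(r)(\xi)$ for a unique $\xi\in X$, and similarly for $R$. Indeed, if $d\in\zz[1/N]$ exceeds $\|s(r)\|$, then $d\pm r$ are positive. So $|\varphi(r)|\leq\|s(r)\|$, and $\varphi$ extends to a character of $C(X)$.
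\item[(N2)] Let $Y$ be the space of ring maps $R'\ra\rr$ which restrict on $R$ to evaluation at a point of $X$. Then $Y\ra X$ is a local homeomorphism, and its continuous sections are the possible maps $s$. This follows from the implicit function theorem, since $R'$ has a presentation with invertible square Jacobian matrix.
\end{itemize}

The following lemma is in the spirit of the description of dense subgroups of function spaces, with the strict order, as dimension groups \cite{ehs}.

\begin{lem}\label{lem:decomp}
Fix a Nash datum. Let $K$ be an $R$-module with a linear map $\kappa\colon K\ra C(X)^n$. Suppose that all coordinates of the image of $z\in K\otimes_RR'$ in $C(X)^n$ are positive. Then $z$ is a nonempty sum of tensors $c\otimes\eta$ such that $\eta$ and all coordinates of $\kappa(c)$ are positive.
\end{lem}

\begin{proof}
Write $z=\sum k_j\otimes z_j$. Choose $\gamma>0$ such that the coordinates of the image of $z$ exceed $2\gamma$. Choose an integer $L\geq1$ such that the coordinates of all $\kappa(k_j)$ exceed $-L\gamma$. By density, there are $r_j\in R$ such that the elements $\eta_j=z_j-r_j$ are positive and as small as we like. We take them so small that $1-L\sum\eta_j$ is positive and that the coordinates of $\kappa(c)$ exceed $\gamma$, where $c=\sum r_jk_j$. Then
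\[
z=c\otimes\Bigl(1-L\sum\eta_j\Bigr)+\sum(k_j+Lc)\otimes\eta_j.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:nash}
Nash extensions are \'etale.
\end{prop}

\begin{proof}
It suffices to treat $R^+\ra R'^+$. We start with flatness. Consider a relation $\sum_{i=1}^n r_im_i=\sum_{i=1}^n r_i'm_i$ in $R'^+$. We can discard the terms in which $m_i$ is the new zero. Let $K\subset R^n$ be the kernel of the linear form $(r_i-r_i')_i$. Since $R'$ is flat over $R$, the vector $(m_i)$ lies in $K\otimes_RR'$. Lemma \ref{lem:decomp} then gives the expression required by the equational criterion.

Let $\varepsilon\in R'\otimes_RR'$ be the idempotent of the diagonal. Its image in $C(X)$ is $1$. By Lemma \ref{lem:decomp} with $K=R'$, it is a nonempty sum of tensors of positive elements. The same sum defines an element $e$ of $D=R'^+\otimes_{R^+}R'^+$ with $\mu(e)=1$. We have $O_D=D$ and $R_D=R'\otimes_RR'$. For positive $b$, the elements $e(b\otimes1)$ and $e(1\otimes b)$ lie in $P_D$ and agree in $R_D$. They are equal by Lemma \ref{lem:pos}, so $e$ is separating.

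We are left with finite presentation. Choose finitely many positive generators $t_i$ of the $R$-algebra $R'$. Enlarge the list so that it contains, together with each $t_i$, a positive element $t_{i'}=n_i-t_i$ with $n_i\geq1$ an integer. The set $Y_0\subset Y$ on which all $t_i$ are nonnegative is compact. By (N2), the image $Y_1\subset Y_0$ of the section $s$ is open. By (N1), at each point of $Y_0\setminus Y_1$ some positive element takes a negative value. By compactness, we can enlarge the list again, keeping it of the same form, so that $Y_0=Y_1$.

Let $T\subset R'$ be the subsemiring generated by the $t_i$ and the positive elements of $R$. Then $O_T=T$, $R_T=R'$ and $X_T=Y_1$. By Lemma \ref{lem:pos}, every positive element of $R'$ lies in $N^{-j}+T$ for some $j$. In particular, the $t_i$ generate $R'^+$ over $R^+$. Let $Q$ be the quotient of the polynomial semiring $R^+[T_i]$ by the following finitely many relations, chosen so that they hold in $R'^+$:
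\begin{itemize}
\item the relations $T_i+T_{i'}=n_i$;
\item for each $i$, one relation $T_i=N^{-j}+h_i$, where $h_i$ is a polynomial;
\item relations $p_k=q_k$ between nonzero polynomials whose differences generate the kernel of $R[T_i]\ra R'$.
\end{itemize}
The class of every nonzero polynomial lies in $P_Q$, and $R_Q=R'$. By Lemma \ref{lem:pos}, the surjection $Q\ra R'^+$ is injective.
\end{proof}

Now let $(A,x)$ be a pointed semiring in which some $N\geq2$ is invertible. We put
\[
E_A=C(X_A)\ \text{ if }\Omega=\bb,\qquad E_A=C(X_A)\times\Omega\ \text{ if $\Omega$ is a field}.
\]
There is a natural ring map $R_A\ra E_A$. Lemma \ref{lem:pos} also gives a map $R_A^+\ra A$. Suppose that $R'$ is an \'etale $R_A$-algebra with a map of $R_A$-algebras $R'\ra E_A$. We obtain a Nash extension $A\otimes_{R_A^+}R'^+$, and $x$ extends to it. If $\Omega$ is a field we use the given map $R'\ra\Omega$, and if $\Omega=\bb$ we send all positive elements to $1$.

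\begin{lem}\label{lem:nashsplit}
A map of pointed semirings $A\otimes_{R_A^+}R'^+\ra B$ induces a map of $R_A$-algebras $R'\ra R_B$ which lifts the composite $R'\ra E_A\ra E_B$.
\end{lem}

\begin{proof}
The image of $R'^+$ is bounded, so tensoring with $\zz$ gives $R'\ra R_B$. Compatibility with the maps to $C(X_B)$ follows from (N1). If $\Omega$ is a field, the two maps $R'\ra\Omega$ agree on positive elements, and hence everywhere.
\end{proof}

\section{Henselian rings along a compact space}

This section deals with rings only. Following \cite{anel}, we call a ring map $R\ra E$ \emph{henselian} if, for every \'etale $R$-algebra $R'$, every map of $R$-algebras $R'\ra E$ lifts to a map of $R$-algebras $R'\ra R$. We use three facts from \cite{olivier}, for which see also \cite{stacks}, Tag 092A.
\begin{itemize}
\item[(O1)] A weakly \'etale algebra over a field is a filtered union of \'etale subalgebras.
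\item[(O2)] If $R$ is a normal domain with fraction field $L$ and $R'$ is weakly \'etale over $R$, then $R'$ is integrally closed in $L\otimes_RR'$.
\item[(O3)] A weakly \'etale local map of local rings with strictly henselian source is an isomorphism.
\end{itemize}

In the next proof, the passage from a dominant eigenvalue to a positive matrix is a familiar device in the theory of dimension groups (compare \cite{handelman}). The lifting of idempotents is related to separation by Nash functions (compare \cite{crs}).

\begin{thm}\label{thm:real}
Let $X$ be a compact Hausdorff space and let $R\ra C(X)$ be a ring map with dense image. The following are equivalent.
\begin{enumerate}
\item The map $R\ra C(X)$ is henselian.
\item Positive elements of $R$ are units. Moreover, for every square matrix $M$ over $R$ with positive entries, there are $\theta\in R$ and a vector $z$ over $R$ with positive entries such that $Mz=\theta z$.
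\item For every weakly \'etale $R$-algebra $R'$, every map of $R$-algebras $s\colon R'\ra C(X)$ lifts to $R$.
\end{enumerate}
\end{thm}

\begin{proof}
If $X$ is empty, each condition says that $R=0$, so we assume it is not. Clearly (3) implies (1).

Assume (1). The algebra $R[1/r]$ shows that a positive $r$ is a unit. Let $M$ have positive entries and characteristic polynomial $\chi$. By Perron's theorem, the spectral radius of $M(\xi)$ is a simple root of $\chi$ at every $\xi\in X$. It is continuous in $\xi$, so it defines a map from the \'etale algebra $(R[t]/\chi)[1/\chi']$ to $C(X)$. Hence it lifts to a root $\theta\in R$. By Perron's theorem again, the adjugate of $\theta-M$ has positive entries. Any of its columns is an eigenvector, which proves (2).

From now on we assume (2). Then $\qq\subset R$, and nowhere vanishing elements are units since their squares are. An ideal without a common zero on $X$ contains a positive sum of squares. So every maximal ideal of $R$ is the kernel of evaluation at a point of $X$.

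\emph{Step 1. Let $F$ be a finite free $R$-algebra and $\sigma\colon F\ra C(X)$ a map of $R$-algebras. If $\sigma$ factors through an \'etale localization $F[1/d]$, then it lifts to $R$.}

The section of $\Spec(F\otimes_RC(X))$ defined by $\sigma$ is open and closed. So there is an idempotent $f\in F\otimes_RC(X)$ with $\sigma(f)=1$ and $af=\sigma(a)f$ for all $a$. Fix a basis $e_1,\dots,e_n$ of $F$. The matrix of multiplication by $f$ is $vw$, where $v$ is the column of $f$, $w$ is the row of $\sigma$, and $wv=1$.

Approximate $f,v,w$ by $\lambda\in F$ and by vectors $v_0,w_0$ over $R$. The matrix of multiplication by $\lambda$ is $M=v_0w_0+\Delta$, where $\Delta$ is small. Let $\Delta_j$ be its $j$-th row. For a rational number $\delta>0$, let $U$ be the matrix with the $2n$ columns $v_0\pm\delta e_j$. Let $W$ be the matrix with the corresponding $2n$ rows $w_0/(2n)\pm\Delta_j/(2\delta)$. Then $UW=M$. If we first take $\delta$ small and then take the approximations good enough, all entries of $WU$ are uniformly close to $1/(2n)$.

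By (2), the matrix $WU$ has a positive eigenvector. Its eigenvalue $\theta\in R$ lies, at each point, between the least and the greatest row sum. So $\theta$ is close to $1$, and is a unit. Since the entries of the eigenvector are units, $\theta$ is a root of the characteristic polynomial of $WU$. That polynomial is $t^n\chi$, where $\chi$ is the characteristic polynomial of $M$. Hence $\chi=(t-\theta)\chi_1$.

As $\chi$ is uniformly close to $t^{n-1}(t-1)$, all roots of $\chi_1$ are close to $0$, and $\chi_1(\theta)$ is a unit. By Cayley--Hamilton, $f_1=\chi_1(\lambda)/\chi_1(\theta)$ is an idempotent. The projective module $Ff_1$ has rank one at all points of $X$, hence at all maximal ideals. So $R\ra Ff_1$ is an isomorphism. Finally, $\sigma(\lambda)$ is a root of $\chi$ close to $1$, so it is the image of $\theta$. Thus $\sigma(f_1)=1$, and $\sigma$ factors through $Ff_1=R$.

\emph{Step 2. Let $q\in R[t]$ be monic, with no root on the imaginary axis at any point of $X$. Then $R[t]/q$ has an idempotent whose value is $1$ at the roots with positive real part and $0$ at the other roots.}

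Let $F$ classify the factorizations $q=q_1q_2$ into two monic polynomials. It is a finite free $R$-algebra, with one factor for each degree of $q_1$. It is \'etale where the resultant of $q_1$ and $q_2$ is invertible. Sorting the roots by the sign of their real part gives a coprime factorization over $C(X)$. It lifts to $R$ by Step 1. The resultant of the lift is a unit, and the Chinese remainder theorem gives the idempotent.

\emph{Step 3.} Let $R'$ and $s$ be as in (3). We replace $R'$ by its localization at the elements which vanish nowhere on $X$. It suffices to prove that $R\ra R'$ is now an isomorphism. As before, the maximal ideals of $R'$ are kernels of evaluations. All maximal ideals of $R$ lift to $R'$, so $R\ra R'$ is faithfully flat. We claim that \emph{if a domain $R_1$ is a finite $R$-algebra, then $R_1\otimes_RR'$ has no nontrivial idempotent.}

Let $Z$ be the set of pairs $(\xi,\varphi)$, where $\xi\in X$ and $\varphi\colon R_1\ra\cc$ extends evaluation at $\xi$. Each pair defines a map $R_1\otimes_RR'\ra\cc$. Since $R_1\otimes_RR'$ is finite over $R'$, all its maximal ideals are kernels of such maps. So it suffices to show that any idempotent $f=\sum m_i\otimes z_i$ is constant as a function on $Z$.

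The $m_i$ are integral over $R$, hence bounded on $Z$. Approximating the $s(z_i)$ by elements of $R$, we find $\lambda\in R_1$ with $|\lambda-(2f-1)|<1$ on $Z$. Let $J$ be the kernel of the map $R[t]\ra R_1$ sending $t$ to $\lambda$. As $R_1$ is integral over $R[t]/J$, every common zero of $J$ in $X\times\cc$ comes from $Z$. So $J$ has no common zero in $X\times i\rr$.

Choose a monic $p\in J$. Its zero set in $X\times i\rr$ is compact, so finitely many $g_j\in J$ have no common zero on it. Dividing by $p$, we can assume that $\deg g_j<\deg p$. The polynomial
\[
q(t)=(-1)^{\deg p}\Bigl(p(t)p(-t)+\sum_j g_j(t)g_j(-t)\Bigr)
\]
is monic and lies in $J$. On $X\times i\rr$ it equals $\pm(|p|^2+\sum|g_j|^2)$, which does not vanish. The idempotent of Step 2 maps to an idempotent of $R_1$ which agrees with $f$ on $Z$. As $R_1$ is a domain, this proves the claim.

\emph{Step 4.} Let $L$ be an algebraic closure of the residue field of a prime of $R$, and let $\overline R$ be the integral closure of $R$ in $L$. It is a normal domain with fraction field $L$. By (O2), an idempotent of $L\otimes_RR'$ lies in $\overline R\otimes_RR'$. Hence it lies in $R_1\otimes_RR'$ for a finite subalgebra $R_1\subset\overline R$, and it is trivial by Step 3. By (O1), the nonzero algebra $L\otimes_RR'$ equals $L$.

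Thus $\Spec R'\ra\Spec R$ is universally injective. The flat surjection $R'\otimes_RR'\ra R'$ is then faithfully flat, hence bijective. By faithfully flat descent, $R\ra R'$ is an isomorphism.
\end{proof}

\begin{cor}\label{cor:lift}
Let $(A,x)$ be a local pointed semiring such that $R_A\ra E_A$ is henselian. For every weakly \'etale $R_A$-algebra $R'$, every map of $R_A$-algebras $R'\ra E_A$ lifts to $R_A$.
\end{cor}

\begin{proof}
If $\Omega=\bb$, this is Theorem \ref{thm:real}. Otherwise, the \'etale algebra $R_A\times R_A$ shows that the idempotent $(1,0)\in E_A$ lifts. So $R_A\ra E_A$ is the product of two henselian maps $R_1\ra C(X_A)$ and $R_2\ra\Omega$, which we can treat separately. Theorem \ref{thm:real} applies to the first. For the second, $R_2$ is a strictly henselian local ring whose maximal ideal is the kernel of $R_2\ra\Omega$. We apply (O3) to the localization of $R'$ at the kernel of $R'\ra\Omega$.
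\end{proof}

\section{Tropical units}

Let $(A,x)$ be local, and let $\Gamma_A$ be the image of $A^\times$ in $A^\flat$. For each $a\in A$, one of $1+a$ and $2+a$ is a unit, and $1+a\asymp2+a$. It follows that
\begin{equation}\label{eq:absorb}
\Gamma_A+A^\flat\subset\Gamma_A.
\end{equation}
In particular, $\Gamma_A$ is an $\ell$-group in which the join is the sum. For a totally ordered group $\Lambda$, we denote by $\Lambda_0$ the semifield $\Lambda\cup\{0\}$ in which the sum is the maximum.

\begin{lem}\label{lem:val}
Let $\Lambda$ be totally ordered and let $v\colon\Gamma_A\ra\Lambda$ be a nontrivial map of $\ell$-groups. Then $v$ extends to a map of semirings $\tilde v\colon A^\flat\ra\Lambda_0$ with values in $v(\Gamma_A)\cup\{0\}$.
\end{lem}

\begin{proof}
For $d\in A^\flat$ and $u,u'\in\Gamma_A$ we have
\[
\max(v(d+u),v(u'))=v(d+u+u')=\max(v(d+u'),v(u)).
\]
If $v(d+u)>v(u)$ for some $u$, put $\tilde v(d)=v(d+u)$. Otherwise put $\tilde v(d)=0$. In both cases
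\[
v(d+u')=\max(\tilde v(d),v(u'))\qquad\text{for all }u'\in\Gamma_A.
\]
This formula characterizes $\tilde v(d)$ in $v(\Gamma_A)\cup\{0\}$, because $v(\Gamma_A)$ has no least element. It shows that $\tilde v$ extends $v$, preserves $0$ and is additive. For products, apply $v$ to
\[
(d+u)(d'+u)+u'=(dd'+u')+u(d+d'+u).
\]
When $u'$ is fixed and $v(u)$ is small enough, the result is $\max(\tilde v(d)\tilde v(d'),v(u'))=v(dd'+u')$.
\end{proof}

The last step of the next proof is the fact that divisible $\ell$-groups have no proper epimorphic extensions, which is due to Anderson and Conrad \cite{ac}. We include the argument.

\begin{prop}\label{prop:trop}
Let $(A,x)\ra(B,y)$ be a weakly \'etale map of local pointed semirings. If $\Gamma_A$ is divisible, then $\Gamma_A\ra\Gamma_B$ is surjective.
\end{prop}

\begin{proof}
Put $H=\Gamma_B$, and let $G\subset H$ be the image of $\Gamma_A$.

\emph{Step 1. Every element of $H$ lies between two elements of $G$.}

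Otherwise, the convex $\ell$-subgroup generated by $G$ is proper. So there is a nontrivial totally ordered quotient $v\colon H\ra\Lambda$ which is trivial on $G$. Lemma \ref{lem:val} gives $\tilde v\colon B\ra\Lambda_0$. By \eqref{eq:absorb}, it sends $A$ into $V=\{t\in\Lambda_0:t\leq1\}$.

Consider the map $V\ra\bb$ which sends all $t<1$ to $0$. The kernel $\mathfrak p$ of $A\ra V\ra\bb$ contains no unit, so $1\notin\mathfrak pB$. By flatness, $\mathfrak pB$ is the kernel of $B\ra B\otimes_A\bb$. Hence $B\otimes_A\bb\neq0$. By a theorem of Golan (\cite{bj}, Section 2), every nonzero idempotent semiring maps to $\bb$. We obtain a point $\beta\colon B\otimes_AV\ra\bb$ with $\beta(t)=0$ for all $t<1$ in $V$.

Let $S$ be the localization of $B\otimes_AV$ at $\beta^{-1}(1)$. Then $(S,\beta)$ is local, idempotent and weakly \'etale over $V$. By flatness, multiplication by a nonzero element of $V$ is injective on $S$. So such elements can be cancelled in equalities and inequalities.

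Choose $b\in B^\times$ with $c=v(b)<1$, and a separating element $\sum b_i\otimes b_i'$ for $b$. Choose $t\in\Lambda$ with $t\tilde v(b_i)\leq1$ for all $i$, and put
\[
z=\sum b_i'\otimes t\tilde v(b_i)\in B\otimes_AV.
\]
Applying $\tilde v$ to the first factor in the separation identity, we get $zc=zb$ in $B\otimes_A\Lambda_0$. By flatness this holds in $B\otimes_AV$, and hence in $S$. Since $b_1$ and $b_1'$ are units, $z$ is nonzero in $S$.

By Lemma \ref{lem:ineq}, there is a unit $u\in S$ with $z\otimes1\leq u\otimes uz$ in $S\otimes_VS$. Write the first factor as a filtered colimit of finite free $V$-modules. The inequality holds at some stage. This gives $w_k\in S$ and $c_k,d_k\in V$ such that
\[
z=\sum c_kw_k,\qquad u=\sum d_kw_k,\qquad c_k\leq d_kuz\ \text{ in }S.
\]
If $c_k>d_k$, cancelling gives $1\leq(d_k/c_k)uz$, which is false after applying $\beta$. So $c_k=a_kd_k$ with $a_k\in V$, where we take $a_k=0$ if $d_k=0$. Cancelling again, we get $a_k\leq uz$. For $a=\max a_k$ we then have $z\leq au$ and $a\leq uz$. In particular $a\neq0$, and
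\[
ab\leq uzb=uzc\leq acu^2.
\]
Hence $b\leq cu^2$. This is absurd, because $\beta(b)=1$ and $\beta(c)=0$.

\emph{Step 2. Two maps $v,v'$ from $H$ to a totally ordered group $\Lambda$ which agree on $G$ are equal.}

By Step 1, we can assume that they are nontrivial on $G$. For $a\in A$ and $g\in G$ we have $a+g\in G$, so
\[
\max(\tilde v(a),v(g))=\max(\tilde v'(a),v(g)).
\]
By Step 1, we can make $v(g)$ smaller than any given element of $v(H)\cup v'(H)$. Hence $\tilde v$ and $\tilde v'$ agree on $A$, and they define a map $B\otimes_AB\ra\Lambda_0$. The image of any separating element is nonzero, because its first term is a unit. Therefore $\tilde v=\tilde v'$.

\emph{Step 3. We have $G=H$.}

Let $v\colon H\ra\Lambda$ be a totally ordered quotient. Since $v(G)$ is divisible, $\Lambda/v(G)$ is torsion-free, and we can give it a total order. The two order-preserving maps $\lambda\mapsto(\lambda,1)$ and $\lambda\mapsto(\lambda,[\lambda])$ to the lexicographic product $\Lambda\times\Lambda/v(G)$ agree on $v(G)$. By Step 2 they are equal, so $v(G)=\Lambda$.

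Fix $h\in H$. Let $v_i\colon H\ra\Lambda_i$ be two totally ordered quotients, and put $K_i=\{g\in G:v_i(g)=1\}$. The two maps $H\ra\Lambda_i=G/K_i\ra G/K_1K_2$ agree by Step 2. Choose $g_i\in G$ with $v_i(g_i)=v_i(h)$. Then $g_1g_2^{-1}=k_1k_2$ with $k_i\in K_i$. The element $g_1k_1^{-1}=g_2k_2$ of $G$ agrees with $h$ in both quotients.

The kernels of the totally ordered quotients of $H$, including the trivial quotient, form a closed subspace $\mathcal Y$ of $\{0,1\}^H$. Equalities and inequalities between elements of $H$ define clopen subsets of $\mathcal Y$. Fix a point of $\mathcal Y$. By the previous paragraph and compactness, a finite join of elements of $G$ equals $h$ at that point and is $\geq h$ everywhere. By compactness again, a finite meet of such joins equals $h$ everywhere. Since an $\ell$-group embeds in the product of its totally ordered quotients, $h\in G$.
\end{proof}

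\section{Olivier's theorem}

We can now put the bounded and the tropical parts together.

\begin{thm}\label{thm:main}
Let $(A,x)$ be a pointed semiring. The following are equivalent.
\begin{enumerate}
\item $(A,x)$ is strictly henselian.
\item $(A,x)$ is local, the group $\Gamma_A$ is divisible, and the ring map $R_A\ra E_A$ is henselian.
\item $(A,x)$ is local, and every weakly \'etale map from $(A,x)$ to a local pointed semiring is an isomorphism.
\item Every weakly \'etale neighborhood of $(A,x)$ splits.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (4) implies (1). To see that (3) implies (4), localize a neighborhood $(B,y)$ at the elements on which $y$ does not vanish.

Assume (1). The neighborhoods $A[1/a]$ show that $(A,x)$ is local. By Proposition \ref{prop:nash} and Lemma \ref{lem:nashsplit}, the map $R_A\ra E_A$ is henselian. The group $\Gamma_A$ is generated by the classes of units $a\preceq1$, so it remains to find an $n$-th root of such a class for each prime $n$.

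If $n\neq0$ in $\Omega$, the point $x$ extends to the root extension $t^n=a$, and $a$ has an $n$-th root in $A$. If $\Omega$ is a field of characteristic $n$, we use instead the root extension $t^n=a+at$. This equation is separable over $\Omega$, its roots are nonzero, and $\delta=-at$ there. So $x$ extends, and we obtain a unit $t\in A$ with $t^n=a(1+t)$. In $\Gamma_A$ we have $t^n\leq1\vee t$. This forces $t\leq1$, as one sees in each totally ordered quotient. Hence $t^n=a$ in $\Gamma_A$, and (2) is proved.

We now assume (2) and prove (3). Let $(A,x)\ra(B,y)$ be weakly \'etale, with $(B,y)$ local. By Proposition \ref{prop:localflat}, we can view $A$ as a subsemiring of $B$, with the induced relations $\leq$ and $\preceq$. By \eqref{eq:absorb} and Proposition \ref{prop:trop},
\begin{equation}\label{eq:size}
\text{for all $u\in B^\times$ and $b\in B$, there is $g\in A^\times$ with $u+b\asymp g$.}
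\end{equation}

\emph{Step 1. The map $O_A\ra O_B$ is weakly \'etale.}

Put $\Sigma=A^\times\cap O_A$. If $g\in A^\times$ satisfies $g\asymp1+b$, then $g^{-1}\in\Sigma$ and $g^{-1}b$ is bounded. Hence $A=\Sigma^{-1}O_A$ and $B=\Sigma^{-1}O_B$.

Suppose that $c,z\in B$ have a bounded product. By \eqref{eq:size}, there is $g\in A^\times$ with $g(1+c)\asymp1+z$. Then
\[
cg(1+c)\asymp c+cz\preceq1+c,\qquad g^{-1}z(1+z)\asymp z+cz\preceq1+z.
\]
Since $1+c$ and $1+z$ are invertible in $B^\flat$, both $cg$ and $g^{-1}z$ are bounded. We say that $g$ \emph{balances} $(c,z)$.

Consider a linear relation with coefficients in $O_A$ among elements $m_i\in O_B$. The equational criterion over $A$ gives $m_i=\sum_j a_{ij}z_j$. For $c_j=\sum_ia_{ij}$ we have $c_jz_j\leq\sum m_i$, so some $g_j$ balances $(c_j,z_j)$. Replacing $a_{ij}$ by $a_{ij}g_j$ and $z_j$ by $g_j^{-1}z_j$, we obtain the equational criterion over $O_A$. So $O_B$ is flat.

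The algebra $D=O_B\otimes_{O_A}O_B$ is then flat over $O_A$, and so it embeds in $D\otimes_{O_A}A=B\otimes_AB$. Let $b\in O_B$, and let $e=\sum b_i\otimes b_i'\in B\otimes_AB$ be separating for $b$. Since $b_ib_i'\leq1$, we can balance each term. Thus we may assume that all $b_i,b_i'$ are bounded, and $e$ is a separating element in $D$.

\emph{Step 2. Such an element $e$ lies in $P_D$.}

All elements of $D$ are bounded, so we have to show that $1\preceq e$. By \eqref{eq:size}, the units $b_1$ and $b_1'$ are $\asymp$ to elements of $\Sigma$. Their product is an element $g\in\Sigma$ with $g\preceq e$. Choose $a_i,a_i'\in\Sigma$ with $a_i\asymp g+b_i$ and $a_i'\asymp g+b_i'$. In $D$ we have
\[
a_ia_i'\asymp(g+b_i)\otimes(g+b_i')\preceq g+b_i\otimes b_i'\preceq e.
\]
On the other hand, $1=\sum b_ib_i'\preceq\sum a_ia_i'$ in $B$. So $1\preceq\sum a_ia_i'$ in $O_A$, and $1\preceq e$.

\emph{Step 3. The map $X_B\ra X_A$ is a homeomorphism.}

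Two points with the same image define a map $D\ra\rr_+$. By Step 2 it is nonzero on separating elements, so the two points agree.

Suppose that the image, which is closed, misses a point $\xi$. By density, some $r\in R_A$ is positive on the image and negative at $\xi$. Write $r=a-a'$ with $a,a'\in P_A$. By Lemma \ref{lem:pos} for $B$, there is $p\in P_B$ with $a=a'+p$. Then $a'\leq a$ in $A$, which contradicts $r(\xi)<0$. So the map is a continuous bijection of compact Hausdorff spaces.

\emph{Step 4. Conclusion.}

By Step 1, the ring map $R_A\ra R_B$ is weakly \'etale. By Step 3, $E_A=E_B$. Corollary \ref{cor:lift} gives a map of $R_A$-algebras $\sigma\colon R_B\ra R_A$ which is compatible with the maps to $E_A$.

Let $r\in\ker\sigma$. Applying $\mathrm{id}\otimes\sigma$ to a separating element for $r$, we get $r'\in R_B$ with $r'r=0$ and $\sigma(r')=1$. The image of $r'$ in $E_B$ is $1$. So $r'$ is the class of some $p\in P_B$, and $y(p)=1$. Since $(B,y)$ is local, $p$ is a unit, and its inverse is bounded because $p\asymp1$. Hence $r'$ is a unit and $r=0$. This shows that $R_A=R_B$.

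It follows that $\mu$ induces an isomorphism $R_D\ra R_B$. The separating element $e$ of Step 1 therefore has class $1$ in $R_D$. By Step 2 and Lemma \ref{lem:pos}, $e=1$. So $b\otimes1=1\otimes b$ for all $b\in O_B$, and then for all $b\in B=\Sigma^{-1}O_B$. By Proposition \ref{prop:localflat}, $A=B$.
\end{proof}

At a Boolean point, the criterion can be stated without reference to rings.

\begin{cor}\label{cor:perron}
A local pointed semiring $(A,x)$ with $\Omega=\bb$ is strictly henselian if and only if the following two conditions hold.
\begin{enumerate}
\item The group $A^\times$ is divisible.
\item For every square matrix $M$ with entries in $P_A$, there are $\theta\in P_A$ and a vector $z$ with entries in $P_A$ such that $Mz=\theta z$.
\end{enumerate}
\end{cor}

\begin{proof}
Elements of $P_A$ are units of $O_A$. By Lemma \ref{lem:pos} and Theorem \ref{thm:real}, the second condition says that $R_A\ra E_A$ is henselian. The first one implies that $\Gamma_A$ is divisible, and it is necessary because of the root extensions $t^n=a$. We conclude by Theorem \ref{thm:main}.
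\end{proof}

\begin{warning}
The point is an essential part of the data. The semifield $\rr_+$ is strictly henselian at its Boolean point. Yet the Nash extension $\rr_+\ra(\rr_{>0}\times\cc)\cup\{0\}$ reflects units, has a target with a unique maximal ideal, and is not an isomorphism. It is a local neighborhood of the point $\rr_+\ra\cc$, which has the same kernel as the Boolean point.
\end{warning}

\section{Strict henselizations}

\begin{df}
An \'etale neighborhood is \emph{standard} if it is a finite composite of localizations at one element, root extensions and Nash extensions.
\end{df}

\begin{thm}\label{thm:sh}
Let $(A,x)$ be a pointed semiring. Its \'etale neighborhoods form a filtered category, in which the standard ones are cofinal. Their colimit $A_x^\sh$ is strictly henselian and weakly \'etale over $A$.
\end{thm}

\begin{proof}
Both \'etale and standard neighborhoods are stable under tensor products. Let $g,h\colon B\ra B'$ be two maps of \'etale neighborhoods. Since $B$ is finitely generated, a single element $e$ is separating for all of $B$. Its image $d\in B'$ under $(g,h)$ has value $1$ at the point, and $g$ and $h$ become equal in $B'[1/d]$. So both categories are filtered.

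Let $A'$ be the colimit of the standard neighborhoods $B$. We can restrict to those in which a fixed $N\in\{2,3\}$ is invertible. Then $A'$ is local and weakly \'etale over $A$, and we check the rest of condition (2) of Theorem \ref{thm:main}. The root extensions used in the proof of that theorem are defined over some $B$, so they have the required solutions in $A'$. Hence $\Gamma_{A'}$ is divisible.

Next, we have $R_{A'}=\varinjlim R_B$ and $X_{A'}=\varprojlim X_B$. Consider an \'etale $R_{A'}$-algebra with a map to $E_{A'}$. It is the base change of an \'etale $R_B$-algebra $R'$, for some $B$. By (N2), its map to $C(X_{A'})$ is a section of the pullback of a sheaf on $X_B$. Sections of a sheaf over a cofiltered limit of compact Hausdorff spaces come from a finite stage. So, after enlarging $B$, the given map is induced by a map $R'\ra E_B$. The Nash extension $B\otimes_{R_B^+}R'^+$ is a standard neighborhood, and hence it maps to $A'$. Lemma \ref{lem:nashsplit} gives the required lift to $R_{A'}$.

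Thus $A'$ is strictly henselian. If $B''$ is any \'etale neighborhood of $(A,x)$, the neighborhood $A'\otimes_AB''$ of $A'$ splits. The resulting map $B''\ra A'$ factors through a standard neighborhood, by finite presentation. This proves cofinality, and $A'=A_x^\sh$.
\end{proof}

\begin{cor}\label{cor:olivier}
Every weakly \'etale map $(A,x)\ra(B,y)$ of pointed semirings induces an isomorphism $A_x^\sh\ra B_y^\sh$.
\end{cor}

\begin{proof}
Both sides are local and weakly \'etale over $A$. The map between them is weakly \'etale by Lemma \ref{lem:sep}, and Theorem \ref{thm:main} applies.
\end{proof}

Let now $K$ be a semifield which is not a field. A sum of nonzero elements of $K$ is nonzero. So $K$ has a unique Boolean point, at which it is local. We denote by $K^\sh$ the corresponding strict henselization. It plays the role of a separable closure.

\begin{cor}\label{cor:closure}
The semiring $K^\sh$ is a semifield. Every semifield $L$ which is weakly \'etale over $K$ has a unique map of $K$-algebras to $K^\sh$. This map is injective, and it is bijective if and only if $L$ satisfies the two conditions of Corollary \ref{cor:perron}.
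\end{cor}

\begin{proof}
Let $z\in K^\sh$ be a nonunit. Applying the Boolean point to the second factor in Lemma \ref{lem:ineq}, we get $z\otimes1=0$ in $K^\sh\otimes_K\bb$. The kernel of $K\ra\bb$ is zero, so $z=0$ by flatness.

The equational criterion excludes a relation $1+z=0$ in $L$, so $L$ is not a field. By Proposition \ref{prop:localflat} and Corollary \ref{cor:olivier}, it embeds in $L^\sh=K^\sh$. This embedding is onto exactly when $L$ is strictly henselian. Finally, two maps $L\ra K^\sh$ define a map $L\otimes_KL\ra K^\sh$ which is nonzero on separating elements. So they are equal.
\end{proof}

\begin{exam}
Let $K$ be an idempotent semifield. The divisible hull of $K^\times$, together with $0$, is a subsemifield $K'$ of $K^\sh$. Since $P_{K'}=\{1\}$, it is strictly henselian by Corollary \ref{cor:perron}. Theorem \ref{thm:main} gives a map $K^\sh\ra K'$ over $K$, and the uniqueness in Corollary \ref{cor:closure} shows that $K^\sh=K'$. For instance, the separable closure of $\zz_{\max}$ is $\qq_{\max}$.
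\end{exam}

\begin{exam}
Let $\rr^\alg$ be the field of real algebraic numbers. The strict henselizations of $\nn$ at its Boolean point and at a point $\nn\ra\overline{\mathbb F}_p$ are, respectively,
\[
\rr^\alg_{>0}\cup\{0\}\qquad\text{and}\qquad\bigl(\rr^\alg_{>0}\times\zz_{(p)}^\sh\bigr)\cup\{0\}.
\]
Indeed, for $N\geq2$ prime to $p$, the rings $\rr^\alg$ and $\rr^\alg\times\zz_{(p)}^\sh$ are filtered colimits of \'etale $\zz[1/N]$-algebras. So both semirings are filtered colimits of Nash extensions of $\nn[1/N]$, with $X$ a single point. Both satisfy condition (2) of Theorem \ref{thm:main}, and Corollary \ref{cor:olivier} applies. In particular, the strict henselization of $\nn$ at a finite prime also involves the infinite place.
\end{exam}

\end{document}
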